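\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbf L}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\PPP}{\mathcal P}
\newcommand{\RRR}{\mathcal R}
\newcommand{\VVV}{\mathcal V}
\newcommand{\OG}{\mathrm O}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\rank}{rank}

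\begin{document}

\title[Shimada's algorithm for $K3$ surfaces]
{A short proof of the correctness of Shimada's algorithm for automorphism groups of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada's extension of Borcherds' method computes generators for the action of the automorphism group of a $K3$ surface on its N\'eron--Severi lattice, and finitely many chambers whose translates cover the nef classes of positive norm. We give a short proof that the method is effective, terminates and is correct. Apart from the Vinberg--Conway theorem, which is needed to define the input, the lattice-theoretic argument uses only elementary convexity and Minkowski's convex body theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface that is either complex algebraic or supersingular in odd characteristic, and let $\varphi_X\colon\Aut(X)\to\OG(S_X)$ be the action of its automorphism group on its N\'eron--Severi lattice. The Torelli theorem identifies the image of $\varphi_X$ with the stabilizer of the nef cone in a subgroup of finite index of $\OG(S_X)$. Shimada~\cite{Sh} gave an algorithm that computes such stabilizers. Our aim is to give a simpler proof of his result.

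Let $S$ be an even hyperbolic lattice with a positive cone $\PPP_S$, and let $G$ be a subgroup of finite index in the group $\OG^+(S)$ of isometries preserving $\PPP_S$. We write $\Aut_G(A)$ for the stabilizer in $G$ of a subset $A\subset\PPP_S$. The hypotheses are those of~\cite{Sh}:
\begin{itemize}
\item[{[G]}] Membership in $G$ is decidable.
\item[{[SG1]}] $S$ is given as a primitive sublattice of an even unimodular hyperbolic lattice $\LL$ of rank $n\in\{10,18,26\}$. Let $R$ be its orthogonal complement.
\item[{[SG2]}] If $n=26$, there is no embedding of $R$ into the negative-definite Leech lattice $\Lambda$.
\item[{[SG3]}] Every element of $G$ extends to an isometry of $\LL$.
\end{itemize}
In~\cite{Sh} the last condition is expressed by discriminant forms; the two versions are equivalent by Nikulin's gluing criterion~\cite[\S\S1.5--1.6]{Ni}.

The mirrors of the $(-2)$-vectors of $S$ cut $\PPP_S$ into \emph{$\RRR_S$-chambers}. The mirrors of the $(-2)$-vectors of $\LL$ that do not contain $\PPP_S$ cut it further into \emph{induced chambers}. An induced chamber is specified by one vector of $\LL$, called a \emph{Weyl vector} (Section~\ref{sec:induced}). The following statement collects Algorithm~6.1, Propositions~5.7, 6.2 and~6.3, and the case of induced chambers in Theorem~3.8 of~\cite{Sh}.

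\begin{theorem}[Shimada]\label{thm:main}
Under these hypotheses, every induced chamber has finitely many walls and a finite stabilizer in $G$. Let a Weyl vector of an induced chamber $D_0$ be given, and let $N$ be the $\RRR_S$-chamber containing $D_0$. Then Algorithm~\ref{algo:main} is effective and terminates, and its output consists of finite sets $\Gamma$, $\D$, $\BBB$ with the following properties.
\begin{enumerate}
\item $\Gamma$ generates $\Aut_G(N)$.
\item $\D$ is a complete set of representatives of the $G$-congruence classes of induced chambers in $N$. Every $\Aut_G(N)$-orbit in $N$ meets $F:=\bigcup_{D\in\D}D$.
\item $\BBB$ consists of $(-2)$-vectors of $S$ defining walls of $N$, and it meets every $\Aut_G(N)$-orbit of such vectors.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the preceding works}
The use of $\LL$ goes back to Borcherds~\cite{Bo1,Bo2}, and its first application to a $K3$ surface to Kondo~\cite{Ko}. Shimada's algorithm walks from chamber to adjacent chamber until no new congruence class appears. Once the walk is known to be effective and finite, its correctness is a standard argument on groups acting on connected graphs, as in Brandhorst and Shimada~\cite[Section~4.1]{BS}. We keep the walk and this argument, and simplify the rest at three points.

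\emph{Termination.} In~\cite{Sh}, the number of congruence classes is shown to be finite by the polyhedral reduction theory of~\cite{AMRT} and a study of horoballs. Amerik and Verbitsky~\cite[Theorem~3.17]{AV} obtained the finiteness of orbits of faces without a fundamental domain. They argue by induction along oriented flags of faces. At each step they project the wall vectors to the next subspace and apply the finiteness theorem for representations~\cite[Satz~30.2]{Kn} to its stabilizer. This is the closest earlier work: the statement of Theorem~\ref{thm:finite} and the idea of using that finiteness theorem are essentially theirs. We replace the induction on faces by one observation, that every chamber contains the whole positive cone of some intersection of hyperplanes (Lemma~\ref{lem:flat}). We also prove the classical arithmetic fact that is needed (Lemma~\ref{lem:tuples}).

\emph{Stabilizers and congruence.} In~\cite{Sh}, these are handled by proving that the wall vectors of a chamber span $S\otimes\R$. That proof depends on the cusps of the chambers of $\LL$, which are determined separately for $n=10$, $18$ and $26$. We use instead the standard dominance inequality for Weyl groups (Lemma~\ref{lem:min}; compare~\cite[Proposition~3.12]{Kac}). It shows at once that an induced chamber and the projection of its Weyl vector to $S\otimes\R$ determine each other. One direction of this equivalence is~\cite[Remark~5.6]{Sh}, and the equivalence is stated in the documentation~\cite{OSCAR}. Congruence is then tested on a single vector of positive norm, as in Mertens' Voronoi-type algorithm~\cite{Me}.

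\emph{Crossing a wall.} Algorithms~5.13 and~5.14 of~\cite{Sh} list all mirrors containing the wall and sort them along a generically perturbed segment. We replace them by the loop $w\mapsto w+r$ of Algorithm~\ref{algo:adj}, a form of the usual descent by simple reflections.

\subsection{The plan of the paper}
Section~\ref{sec:lattices} contains two lemmas on lattices, and Section~\ref{sec:chambers} the finiteness theorem. Section~\ref{sec:Conway} recalls Weyl vectors, and Section~\ref{sec:induced} explains how to compute with induced chambers. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and applied to $K3$ surfaces in Section~\ref{sec:K3}.

\section{Preliminaries on lattices}\label{sec:lattices}

Lattices are integral and non-degenerate, and isometries act from the right. For a lattice $L$, we denote by $L^\vee$ its dual and by $\RRR_L$ the set of its $(-2)$-vectors. We call $L$ \emph{hyperbolic} if it has signature $(1,m)$ with $m\ge1$. A \emph{positive cone} $\PPP_L$ is then one of the two components of $\set{x\in L\otimes\R}{x^2>0}$. For $h\in\PPP_L$, the quadratic form
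\[
Q_h(x):=2\ip{x,h}^2/h^2-x^2
\]
is positive-definite, since it equals $x^2$ on $\R h$ and $-x^2$ on $h^\perp$. So only finitely many $x\in L^\vee$ have $Q_h(x)$ below a given bound, and they can be listed if $h$ is rational.

\begin{lemma}\label{lem:transport}
For rational $h,h'\in\PPP_L$, the set $\set{g\in\OG(L)}{h^g=h'}$ is finite and computable.
\end{lemma}

\begin{proof}
Such a $g$ sends each vector $b$ of a basis of $L$ into the finite set $\set{x\in L}{Q_{h'}(x)=Q_h(b)}$.
\end{proof}

The next lemma and its method of proof are classical; see~\cite[Chapter~9]{Ca} and~\cite[Satz~30.2]{Kn}.

\begin{lemma}\label{lem:tuples}
Let $L$ be a lattice and let $c>0$. The tuples $(v_1,\dots,v_k)$ of vectors of $L$ whose Gram matrix is non-singular with entries in $[-c,c]$ form finitely many $\OG(L)$-orbits.
\end{lemma}

\begin{proof}
We use descending induction on $k$, for all $c$ at once. Let $M$ be the lattice spanned by the $v_i$. If $k=\rank L$, then $M\subset L\subset M^\vee$. The orbit is determined by the Gram matrix and the subgroup $L/M$ of the finite group $M^\vee/M$, so there are finitely many orbits.

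Otherwise let $K$ be the orthogonal complement of $M$ in $L$, of rank $m>0$. Orthogonal projection embeds $L/(M\oplus K)$ into $M^\vee/M$. Hence
\[
d:=|\det K|\le|\det M\cdot\det L|
\]
is bounded in terms of $L$ and $c$. It suffices to find $u\in K$ with $0<|u^2|\le 2md$, for then the induction hypothesis applies to $(v_1,\dots,v_k,u)$.

In real coordinates with $x^2=\sum\pm x_i^2$, the lattice $K$ has covolume $\sqrt d$. Minkowski's theorem, applied to a cube, gives a primitive $x\in K$ with $x_i^2\le d^{1/m}$ for all $i$. If $x^2\ne0$, take $u=x$. If $x^2=0$, write $\ip{x,K}=a\Z$ with $a>0$. Then $x/a$ has order $a$ in $K^\vee/K$, so $a\le d$. Choose $y\in K$ with $\ip{x,y}=a$. For a suitable $t\in\Z$, the vector $u=y+tx$ has norm $y^2+2ta\in(0,2a]$.
\end{proof}

\section{Chamber decomposition}\label{sec:chambers}

Let $L$ be a hyperbolic lattice, let $c>0$, and let $\VVV\subset L^\vee$ be a set of vectors with $-c\le v^2<0$. Put $(v)^\perp:=v^\perp\cap\PPP_L$. If $v\in\VVV$ and $x\in(v)^\perp$, then $Q_x(v)=-v^2\le c$. As $Q_x$ depends continuously on $x$, a compact subset of $\PPP_L$ meets $(v)^\perp$ for only finitely many $v\in\VVV$.

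The closures in $\PPP_L$ of the components of the complement of these hyperplanes are the \emph{$\VVV$-chambers}. A chamber $D$ with an interior point $q$ is given by
\begin{equation}\label{eq:chamber}
D=\set{x\in\PPP_L}{\ip{x,v}\ge0\text{ for all }v\in\pm\VVV\text{ with }\ip{q,v}>0}.
\end{equation}
In particular, each point lies in only finitely many chambers.

A vector $v$ \emph{defines a wall} of $D$ if $\ip{\cdot,v}\ge0$ on $D$ and $D$ contains a non-empty open subset of the hyperplane $(v)^\perp$. A general point of this subset lies on no other hyperplane of the family. It therefore lies in exactly one other chamber, which is said to be \emph{adjacent} to $D$ across the wall. A general segment from one chamber to another meets the hyperplanes one at a time, and so runs through a finite chain of successively adjacent chambers. Consequently a chamber is cut out of $\PPP_L$ by the inequalities of its walls.

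Chambers in the same orbit of a group $G$ are called \emph{$G$-congruent}.

\begin{theorem}\label{thm:finite}
If a subgroup $G$ of finite index in $\OG^+(L)$ preserves $\VVV$, then the $\VVV$-chambers form finitely many $G$-congruence classes.
\end{theorem}

This contains~\cite[Theorem~3.7]{Sh}, whose conditions [V3] and [V4] on the walls and the cusps are not needed. For the proof, we call a subspace of $L\otimes\R$ a \emph{flat} if it meets $\PPP_L$ and is the orthogonal complement of a subset of $\VVV$, possibly empty. The next lemma is an analogue of the fact that a minimal face of a Euclidean polyhedron is an affine subspace.

\begin{lemma}\label{lem:flat}
Every $\VVV$-chamber $D$ contains $K\cap\PPP_L$ for some flat $K$.
\end{lemma}

\begin{proof}
Let $K$ be a flat of least dimension that meets $D$, and let $p\in K\cap D$. Suppose that some $x\in K\cap\PPP_L$ is not in $D$. The hyperplanes of the inequalities in~\eqref{eq:chamber} that fail at $x$ all meet the segment from $p$ to $x$, so they are finite in number. Let $(v)^\perp$ be one that is met first. The point where it is met still lies in $D$. Thus $K\cap v^\perp$ is a flat that meets $D$, and it is smaller than $K$ because it does not contain $x$. This is a contradiction.
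\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The orthogonal complement of a flat is negative-definite and has a basis $v_1,\dots,v_k$ in $\VVV$. The Cauchy--Schwarz inequality gives $|\ip{v_i,v_j}|\le c$. Apply Lemma~\ref{lem:tuples} to the vectors $(\det L)\,v_i\in L$. Since $G$ has finite index in $\OG(L)$, the flats form finitely many $G$-orbits. Choose representatives $K_1,\dots,K_s$ and points $p_i\in K_i\cap\PPP_L$. By Lemma~\ref{lem:flat}, every chamber is $G$-congruent to one of the finitely many chambers that contain some $p_i$.
\end{proof}

\section{Vinberg--Conway theory}\label{sec:Conway}

Let $\LL$ be as in [SG1], with the positive cone $\PPP_\LL\supset\PPP_S$. The $\RRR_\LL$-chambers are called \emph{Conway chambers}.

\begin{theorem}[Vinberg~\cite{Vi}, Conway~\cite{Co}]\label{thm:VC}
For each Conway chamber there is a unique $w\in\LL$ such that the $(-2)$-vectors defining its walls are exactly the $r\in\RRR_\LL$ with $\ip{w,r}=1$. If $n=10$ or $18$, then $w\in\PPP_\LL$. If $n=26$, then $w$ is a primitive isotropic vector in the closure of $\PPP_\LL$, and $(w^\perp\cap\LL)/\Z w\cong\Lambda$.
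\end{theorem}

We call $w$ a \emph{Weyl vector} and denote its chamber by $\DDD(w)$. By uniqueness, $\DDD(w)^g=\DDD(w^g)$ for $g\in\OG^+(\LL)$. In particular, if $r\in\RRR_\LL$ and $\ip{w,r}=1$, then the reflection $x\mapsto x+\ip{x,r}r$ carries $\DDD(w)$ to $\DDD(w+r)$. This is the chamber adjacent to $\DDD(w)$ across $(r)^\perp$.

\begin{lemma}\label{lem:min}
A point $x\in\PPP_\LL$ lies in $\DDD(w)$ if and only if $\ip{x,w}\le\ip{x,w'}$ for all Weyl vectors $w'$.
\end{lemma}

\begin{proof}
The inequalities for $w'=w+r$, where $r\in\RRR_\LL$ and $\ip{w,r}=1$, say that $x\in\DDD(w)$. Conversely, let $x\in\DDD(w)$, and follow a general segment from $\DDD(w)$ to $\DDD(w')$. Each crossing adds to the Weyl vector a $(-2)$-vector that is non-negative on the chamber being left. It is then non-negative on $\DDD(w)$, since the segment crosses its mirror only once. Hence $\ip{x,w'-w}\ge0$.
\end{proof}

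\section{Induced chambers}\label{sec:induced}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. For $x\in\LL\otimes\R$, write $x=x_S+x_R$ with $x_S\in S\otimes\R$ and $x_R\in R\otimes\R$. Consider
\[
\RRR_{\LL|S}:=\set{r_S}{r\in\RRR_\LL,\ r_S^2<0}\subset S^\vee.
\]
This set contains $\RRR_S$, and it is $G$-invariant by [SG3]. Its vectors have norm at least $-2$, because $R$ is negative-definite. So Section~\ref{sec:chambers} applies. The \emph{induced chambers} are the $\RRR_{\LL|S}$-chambers.

If $r_S^2\ge0$, then $\ip{\cdot,r}$ has constant sign on $\PPP_S$ (positive, negative or zero). This has two consequences. First, by~\eqref{eq:chamber}, a Conway chamber $\DDD(w)$ containing an interior point of an induced chamber $D$ satisfies $\DDD(w)\cap\PPP_S=D$. In this case we call $w$ a \emph{Weyl vector of $D$}. Second, whenever $\DDD(w)$ meets $\PPP_S$, we have
\begin{equation}\label{eq:Delta}
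\DDD(w)\cap\PPP_S=\set{x\in\PPP_S}{\ip{x,r_S}\ge0\text{ for all }r\in\Delta_w},
\end{equation}
where $\Delta_w:=\set{r\in\RRR_\LL}{\ip{w,r}=1,\ r_S^2<0}$.

The next lemma is proved by the argument of~\cite[Proposition~5.7]{Sh}.

\begin{lemma}\label{lem:Delta}
For every Weyl vector $w$, we have $w_S\in\PPP_S$, and the set $\Delta_w$ is finite and computable.
\end{lemma}

\begin{proof}
Put $h:=w_S$. Then $h^2=w^2-w_R^2$ is positive unless $n=26$ and $w_R=0$. In that case $R$ would embed into $(w^\perp\cap\LL)/\Z w\cong\Lambda$, contrary to [SG2]. Since $\ip{x,h}=\ip{x,w}>0$ for $x\in\PPP_S$, we get $h\in\PPP_S$.

For $r\in\Delta_w$ we have $-r_R^2<2$, and therefore
\[
|\ip{r,h}-1|=|\ip{r_R,w_R}|\le\sqrt{-2w_R^2}.
\]
This gives an explicit bound for $Q_h(r)=2\ip{r,h}^2/h^2+2$.
\end{proof}

\begin{proposition}\label{prop:cong}
Let $w$ and $w'$ be Weyl vectors of induced chambers $D$ and $D'$, and let $g\in G$. Then $D^g=D'$ if and only if $w_S^g=w'_S$. In particular, $\set{g\in G}{D^g=D'}$ is finite and computable from $w$ and $w'$.
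\end{proposition}

\begin{proof}
An extension of $g$ to $\LL$ carries $w$ to a Weyl vector of $D^g$ with projection $w_S^g$. So we may assume $g=1$. Let $\mu(x)$ be the minimum of $\ip{x,w''}$ over all Weyl vectors $w''$. By Lemma~\ref{lem:min}, the minimum exists and
\begin{equation}\label{eq:mu}
D=\set{x\in\PPP_S}{\ip{x,w_S}=\mu(x)}.
\end{equation}
Thus $w_S$ determines $D$. Conversely, $D$ determines $w_S$, because $D$ has non-empty interior. The last assertion follows from Lemmas~\ref{lem:Delta} and~\ref{lem:transport} and~[G].
\end{proof}

\begin{proposition}\label{prop:walls}
An induced chamber $D$ has finitely many walls, and they are computable from a Weyl vector $w$ of $D$.
\end{proposition}

\begin{proof}
Put $h:=w_S$, and regard the affine hyperplane $h+h^\perp$ of $S\otimes\R$ as a Euclidean space by means of the form $-x^2$ on $h^\perp$. It meets $\PPP_S$ in the open ball with center $h$ and squared radius $h^2$. The inequalities in~\eqref{eq:Delta} define a computable rational polyhedron $\Pi$ in it. The walls of $D$ correspond to the facets of $\Pi$ that meet the ball. This condition can be tested by rational linear algebra: the point of a facet nearest to $h$ is the orthogonal projection of $h$ to the affine span of one of its finitely many faces.
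\end{proof}

\begin{algorithm}\label{algo:adj}
The input is a Weyl vector $w$ of an induced chamber $D$ and a vector $v\in S^\vee$ defining a wall of $D$. As long as $\Delta_w$ contains a vector $r$ with $r_S\in\R_{>0}\,v$, replace $w$ by $w+r$. Then output $w$.
\end{algorithm}

\begin{proposition}\label{prop:adj}
Algorithm~\ref{algo:adj} terminates with a Weyl vector of the induced chamber $D'$ adjacent to $D$ across $(v)^\perp$.
\end{proposition}

\begin{proof}
Let $p\in D\cap(v)^\perp$ be a general point of the wall. Each step reflects $\DDD(w)$ in a mirror through $p$, so $p$ remains in $\DDD(w)$. Each step also decreases $\ip{w,v}$, since $\ip{r,v}<0$. Only finitely many Conway chambers contain $p$, so the loop stops.

For the final $w$, let $r\in\Delta_w$. Either $\ip{p,r}>0$, or $\ip{p,r}=0$. In the second case $r_S$ is a multiple of $v$ by the choice of $p$. It is a negative multiple because the loop has stopped, and so $\ip{v,r}>0$. By~\eqref{eq:Delta}, the point $p+\varepsilon v$ therefore lies in $\DDD(w)$ for all small $\varepsilon>0$. It is an interior point of $D'$, since $\ip{p+\varepsilon v,v}<0$.
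\end{proof}

\begin{remark}
The comparison with the ball in Proposition~\ref{prop:walls} can be skipped, as it is in~\cite[Algorithm~3.17]{Sh}. We do not use this shortcut, but recall the reason for it. If $\rank S=2$, the facets are points $(r_S)^\perp\cap(h+h^\perp)$ of the ball. Let $\rank S\ge3$. The isotropic rays in the closure of a Conway chamber are rational (\cite{Vi}, \cite[Lemma~4.4]{Bo1}), so $\Pi$ meets the boundary sphere in a countable set. Being convex, with interior points in the ball, $\Pi$ must lie in the closed ball. Hence every facet meets the open ball.
\end{remark}

\section{The main algorithm}\label{sec:main}

The following is the walk of~\cite[Algorithm~6.1]{Sh}. Induced chambers are stored as Weyl vectors.

\begin{algorithm}\label{algo:main}
Start with the list $\D:=(D_0)$ and with $\Gamma:=\emptyset$, $\BBB:=\emptyset$. While $\D$ has an untreated member, treat the first such member $D$ as follows.

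\emph{Step 1.} Add generators of $\Aut_G(D)$ to $\Gamma$. Choose one wall in each $\Aut_G(D)$-orbit of walls of $D$.

\emph{Step 2.} Take the chosen walls in turn. If the wall is defined by some $r\in\RRR_S$, add $r$ to $\BBB$. Otherwise compute the induced chamber $D'$ adjacent to $D$ across it. If $D'=E^g$ for some $E\in\D$ and $g\in G$, add one such $g$ to $\Gamma$; if not, append $D'$ to $\D$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:cong}, \ref{prop:walls} and~\ref{prop:adj} show that each induced chamber has a finite stabilizer and finitely many walls, and that Steps~1 and~2 are finite computations. (A wall is defined by a vector of $\RRR_S$ exactly when the primitive vector of $S$ defining it has norm $-2$.) No two members of $\D$ are $G$-congruent, so the algorithm terminates by Theorem~\ref{thm:finite}.

Since $\RRR_S\subset\RRR_{\LL|S}$, the chamber $N$ is a union of induced chambers. Crossing a wall of one of them leads out of $N$ exactly when the wall is defined by a vector of $\RRR_S$. Hence all the chambers that occur in the algorithm lie in $N$, and all members of $\BBB$ define walls of $N$. As $G$ permutes the $\RRR_S$-chambers, an element of $G$ that maps some induced chamber in $N$ into $N$ preserves $N$. Thus $\Gamma$ generates a subgroup $H$ of $\Aut_G(N)$.

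Let $\CCC$ be the set of $H$-translates of members of $\D$. Every induced chamber in $N$ adjacent to some $D\in\D$ belongs to $\CCC$. For the chosen walls this holds by Step~2, and for the other walls it follows because $\Aut_G(D)\subset H$. Translating by $H$, we see that $\CCC$ is closed under adjacency within $N$. Since $N$ is convex, $\CCC$ contains all induced chambers in $N$. This proves~(2).

Let $g\in\Aut_G(N)$. Then $D_0^g=D^\gamma$ for some $D\in\D$ and $\gamma\in H$. Since $D$ is $G$-congruent to $D_0$, it equals $D_0$. Hence $g\in\Aut_G(D_0)\,\gamma\subset H$, which proves~(1).

Let $r\in\RRR_S$ define a wall of $N$. Looking at a general point of this wall, we see that $r$ defines a wall of some $D^\gamma$ with $D\in\D$ and $\gamma\in H$. Then $r^{\gamma^{-1}}$ defines a wall of $D$, and an element of $\Aut_G(D)$ moves it into $\BBB$. This proves~(3).
\end{proof}

\section{The automorphism group of a $K3$ surface}\label{sec:K3}

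Let $X$ be as in the introduction, with $\rank S_X>1$, and take the positive cone containing the ample classes. The set $N(X):=\Nef(X)\cap\PPP_{S_X}$ is an $\RRR_{S_X}$-chamber, and the $(-2)$-vectors defining its walls are the classes of the smooth rational curves~\cite[Chapter~8]{Hu}.

In the complex case, let $G_X\subset\OG^+(S_X)$ consist of the isometries that extend to Hodge isometries of $H^2(X,\Z)$. In the supersingular case, let it consist of those that preserve Ogus' period of $X$. In both cases $G_X$ contains the kernel of the action of $\OG^+(S_X)$ on $S_X^\vee/S_X$, so it has finite index. The Torelli theorem states that $\varphi_X$ has finite kernel and image $\Aut_{G_X}(N(X))$; see~\cite{PS} and~\cite{Og1,Og2}, and also~\cite{BL} for characteristic~$3$. Theorem~\ref{thm:main} therefore gives the geometric form of Shimada's result.

\begin{corollary}\label{cor:K3}
Suppose that $S_X$ and $G_X$ satisfy {\rm[G]} and {\rm[SG1]--[SG3]}, and that a Weyl vector of an induced chamber in $N(X)$ is given. Then Algorithm~\ref{algo:main} computes finitely many generators of the image of $\varphi_X$, the classes of a finite set of smooth rational curves meeting every $\Aut(X)$-orbit of such curves, and a closed domain $F\subset N(X)$ such that:
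\begin{itemize}
\item[(i)] every $\Aut(X)$-orbit in $N(X)$ meets $F$;
\item[(ii)] $F$ is the union of finitely many induced chambers, each with finitely many walls and a finite stabilizer in $\Aut(X)$.
\end{itemize}
\end{corollary}

\begin{remark}
The introduction of~\cite{Sh} writes $\Nef(X)$ in (i), whereas its Proposition~6.3 and Section~8 concern $N(X)$, as above. Irrational isotropic rays must indeed be excluded. For example, if $S_X$ has rank $2$ and represents neither $0$ nor $-2$, the induced chambers accumulate at both boundary rays of $\Nef(X)$.

Rational isotropic rays can be included if $F$ is replaced by its closure. Let $f\in S_X$ be nef and let $a\in S_X$ be ample. Among all Weyl vectors of induced chambers, choose $w$ so that the pair of non-negative integers $(\ip{f,w},\ip{a,w})$ is lexicographically least. By~\eqref{eq:mu}, its induced chamber contains the interior point $a+tf$ of $N(X)$ for all $t\ge\ip{a,w}$. So this chamber lies in $N(X)$, has $f$ in its closure, and is moved into $F$ by an automorphism.
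\end{remark}

\end{document}
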